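\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\vth}{\vartheta_1}
\newcommand{\vph}{\varphi}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ipt}[2]{\langle #1,#2\rangle^{\sim}}
\DeclareMathOperator{\reg}{reg}
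\DeclareMathOperator{\Res}{Res}

\title[Intersection formulas for the Riemann-Wirtinger integral]{A short proof of the intersection formulas\\ for the Riemann-Wirtinger integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Riemann-Wirtinger integral is an integral of hypergeometric type on a punctured elliptic curve. Goto constructed and evaluated the intersection form on its twisted cohomology group. We give a short proof of his result which uses only the theorems of Stokes and de Rham, and which yields the comparison and basis theorems instead of relying on them. We also shorten the proofs of his monodromy and contiguity formulas, and remove a hypothesis from the latter.
\end{abstract}

\maketitle

\section{Introduction}

Euler's integral for the Gauss hypergeometric function pairs a twisted cycle with a twisted cocycle on a punctured projective line \cite{AK}. The intersection numbers of such cycles and cocycles were evaluated by Kita-Yoshida \cite{KY} and Cho-Matsumoto \cite{CM}. On an elliptic curve, the place of Euler's integral is taken by the Riemann-Wirtinger integral \cite{Mano}, \cite{MW}
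\begin{align}\label{eq:RW}
\int_\ga T(u)\,\frs(u-t_j;\la)\,du,\qquad
T(u)=e^{\tpi c_0u}\prod_{l=1}^n\vth(u-t_l)^{c_l}.
\end{align}
Its intersection theory was developed by Goto \cite{G}. The homology intersection numbers were essentially known from \cite{GP}. The principal new result of \cite{G} is the construction and evaluation of the cohomology intersection form \cite[Proposition 4.1, Theorems 4.3 and 4.5]{G}, and we refer to it as the main theorem.

The proof in \cite{G} begins by showing that the meromorphic, smooth and compactly supported de Rham groups agree. This step uses the solvability of the $\bar\partial$-equation on open Riemann surfaces, the triviality of line bundles on them, and a comparison result of \cite{MW}. The intersection numbers are then found by solving a differential equation recursively at each puncture.

In this paper, we prove the main theorem (Theorem \ref{th:main}) without these ingredients. There are two points.
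\begin{itemize}
\item We use $T^{1/c_j}$ as the local coordinate at $t_j$. The connection then acts diagonally on Laurent series, so there is no recursion, and the single formula \eqref{eq:key} gives every intersection number.
\item We compute first and compare afterwards. The comparison maps are injective for an elementary reason, which suffices to define the form. Their surjectivity is then read off from the intersection matrix.
\end{itemize}
We also treat two applications in \cite{G}. The contiguity formula \cite[Theorem 4.8]{G} is obtained with no addition formula for theta functions, and under a weaker hypothesis. The monodromy formula \cite[Theorem 3.8]{G} is reduced to the motion of one loop in a disc. We have nothing to add to the connection formulas \cite[Theorems 3.12 and 3.16]{G}, and do not discuss them.

The explicit intersection numbers are Goto's, and several of our tools are known. Cutting off local primitives to obtain a sum of residues is the method of \cite{CM}, \cite{M-log}, and the normal form $c\,dw/w$ of a differential with a simple pole is classical. The use of an intersection matrix to check linear independence occurs in \cite{G}. General residue formulas are proved by sheaf-theoretic methods in \cite{FSY} and \cite{MH}. That of \cite{MH} gives the numbers in Theorem \ref{th:main} which involve only simple poles. For higher poles, series formulas in a fixed coordinate are given in \cite{CFGMM}. The recent paper \cite{GS} uses the recursion of \cite{G} and quotes the comparison theorems.

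Section \ref{sec:pre} fixes the notation. Section \ref{sec:hom}, which is independent of the later sections, proves the monodromy formula. Section \ref{sec:coh} contains the formula \eqref{eq:key}, the main theorem and the contiguity relations. The substitutions into \eqref{eq:key} are carried out in Section \ref{sec:comp}.

\section{Preliminaries}\label{sec:pre}

\subsection{Theta function}
Fix $\tau$ in the upper half plane and put $\La=\Z+\Z\tau$. The theta function $\vth$ is entire and odd, its zeros are simple and form the set $\La$, and
\[
\vth(u+1)=-\vth(u),\qquad \vth(u+\tau)=-e^{-\pi\sqrt{-1}(\tau+2u)}\vth(u).
\]
With $\kappa=\vth'''(0)/\vth'(0)$ and $\la\notin\La$, we put
\[
\rho(u)=\frac{\vth'(u)}{\vth(u)}=\frac1u+\frac{\kappa}{3}u+O(u^3),\qquad
\frs(u;\la)=\frac{\vth(u-\la)\vth'(0)}{\vth(u)\vth(-\la)}=\frac1u-\rho(\la)+O(u).
\]
Both functions have period $1$, while $\rho(u+\tau)=\rho(u)-\tpi$ and $\frs(u+\tau;\la)=e^{\tpi\la}\frs(u;\la)$.

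\subsection{Twisted cohomology groups}
Let $n\ge2$, let $t_1,\dots,t_n\in\C$ be distinct modulo $\La$, and let $M$ be the complement of their images in $E=\C/\La$. Throughout, we assume
\[
c_0\in\C,\qquad c_1,\dots,c_n\in\C-\Z,\qquad c_1+\dots+c_n=0.
\]
For $T$ as in \eqref{eq:RW}, the form $\om=d\log T$ is meromorphic on $E$. In terms of $z=u-t_j$ it has the expansion $(c_j/z+\al_j+\beta_jz+\cdots)dz$, where
\[
\al_j=\tpi c_0+\sum_{l\ne j}c_l\rho(t_j-t_l),\qquad
\beta_j=\frac{c_j\kappa}{3}+\sum_{l\ne j}c_l\rho'(t_j-t_l).
\]
We put $\na=d+\om\wedge$ and $\na^\vee=d-\om\wedge$.

Let $\la\in\C$. A function or form on the preimage of $M$ in $\C$ is \emph{of type $\la$} if it is invariant under $u\mapsto u+1$ and is multiplied by $e^{\tpi\la}$ under $u\mapsto u+\tau$. The local solutions of $\na F=0$ of type $\la$ form a local system $\CL_\la$ of rank one on $M$. By de Rham's theorem, $H^1(M;\CL_\la)$ is computed by the smooth forms of type $\la$ with differential $\na$. The dual system $\CL_\la^\vee$ corresponds to $-\la$ and $\na^\vee$.

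\begin{Lem}\label{lem:basic}
A single-valued solution of $\na F=0$ on a punctured disc about $t_j$ is zero. The groups $H^1(M;\CL_\la)$ and $H^1(M;\CL_\la^\vee)$ have dimension $n$.
\end{Lem}
\begin{proof}
A solution is a constant multiple of $T^{-1}$, whose monodromy about $t_j$ is $e^{-\tpi c_j}\ne1$. In particular $H^0(M;\CL_\la)=0$. Since $M$ is homotopy equivalent to a bouquet of $n+1$ circles, $H^1(M;\CL_\la)$ is the cokernel of an injective map $\C\to\C^{n+1}$. The same applies to $\CL_\la^\vee$.
\end{proof}

\section{Intersection theory for twisted homology}\label{sec:hom}

\subsection{Intersection form}
We recall the definitions from \cite{KY}. A twisted $1$-chain is a linear combination of paths, each loaded with a section of $\CL_\la^\vee$, that is, locally with a branch of $T$. Put $e_j=e^{\tpi c_j}$. Let $\sigma$ be a smooth simple arc in $E$ from $t_p$ to $t_q$ $(p\neq q)$ whose interior lies in $M$ and is loaded with a branch of $T$. Its regularization is the twisted cycle
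\[
\reg\sigma=\frac{s_p}{e_p-1}+\sigma_\varepsilon-\frac{s_q}{e_q-1}.
\]
Here $\sigma_\varepsilon$ is $\sigma$ with its ends cut off, and $s_p,s_q$ are small positive circles about $t_p,t_q$ which start at the end points of $\sigma_\varepsilon$ with the same branch. The reciprocal branch gives in the same way a cycle $\reg\sigma^\vee$ with coefficients in $\CL_\la$.

The intersection number $I_h$ of two transversal cycles with dual coefficients is the sum, over their crossings, of the sign of the crossing times the product of the two coefficients. Since the circles may be taken to miss any given cycle $\ga$, only the crossings of $\ga$ with $\sigma$ contribute to $I_h([\ga],[\reg\sigma^\vee])$.

\subsection{Monodromy}
Let $\ell$ be the loop in which $t_p$ runs along $\sigma$, turns once positively about $t_q$, and returns. During the motion we keep $\la+\sum_{j=1}^nc_jt_j$ fixed, so that the monodromy of $\CL_\la^\vee$ stays constant. Transport of cycles gives an automorphism $\ell_*$ of $H_1(M;\CL_\la^\vee)$. The loop $\ell_{pq}$ and the cycle $\ga_{pq}$ of \cite{G} are $\ell$ and $\reg\sigma$ for one particular arc.

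\begin{Th}[{\cite[Theorem 3.8]{G}}]\label{th:monodromy}
Every $[\ga]\in H_1(M;\CL_\la^\vee)$ satisfies
\[
\ell_*[\ga]=[\ga]-(1-e_p)(1-e_q)\,I_h([\ga],[\reg\sigma^\vee])\,[\reg\sigma].
\]
\end{Th}
\begin{proof}
Take a closed disc $U$ around $\sigma$ containing no other $t_j$. Identify it with $\{|x|\le3\}$ by an orientation-preserving diffeomorphism under which $\sigma$ is the segment from $t_p=1$ to $t_q=0$. Up to homotopy, $\ell$ is induced by the isotopy $x\mapsto e^{\tpi sh(|x|)}x$ $(0\le s\le1)$, where $h=1$ on $[0,2]$ and $h=0$ near $3$. A chain outside the interior of $U$ does not move. Its branch is also unchanged at the end, because the path of $t_p$ is contractible inside $U$.

Let $A$ and $B$ be the loops from $x=3$ which pass through the upper half of $U$, turn positively about $t_p$ and $t_q$ respectively, and return the same way. The boundary $C=\partial U$ is homotopic to $B$ followed by $A$. We load each loop initially with the branch continued from $\sigma$ through the upper half of $U$. Modulo boundaries, we have
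\[
C=B+e_qA,\qquad \reg\sigma=\frac{A}{e_p-1}-\frac{B}{e_q-1}.
\]
For the second equality, note that $A=s_p+(1-e_p)l_p$ and $B=s_q+(1-e_q)l_q$, where the tails $l_p,l_q$ satisfy $l_q-l_p=\sigma_\varepsilon$.

Since $U-\{t_p,t_q\}$ deformation retracts onto $C\cup A$, we may take $\ga=kA+\ga_0$ with $k\in\C$ and $\ga_0$ outside the interior of $U$. The loop $A$ crosses $\sigma$ once, downwards and with its initial branch, and $\sigma$ points to the left. Hence $I_h([\ga],[\reg\sigma^\vee])=-k$. The isotopy fixes $\ga_0$ and takes $A$ to the loop $CAC^{-1}$, which as a twisted chain is $C+e_pe_qA-e_pC$. Therefore
\[
\ell_*\ga-\ga=k\big((1-e_p)B-(1-e_q)A\big)=k(1-e_p)(1-e_q)\reg\sigma.\qedhere
\]
\end{proof}

\begin{Rem}
The substitution $A\mapsto CAC^{-1}$ is Artin's action of a full twist (see \cite{Birman}), and the last identity is the classical expression of the Pochhammer contour. The proof in \cite{G} follows \cite{M-FD} and constructs the eigenspaces of $\ell_*$ case by case. The argument above needs no basis, and applies unchanged when $c_p+c_q\in\Z$, where the eigenspaces do not span.
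\end{Rem}

\section{Intersection theory for twisted cohomology}\label{sec:coh}

\subsection{Intersection form}
Let $\CO_\la$ and $\Om_\la$ be the spaces of meromorphic functions and $1$-forms of type $\la$ with poles only over $t_1,\dots,t_n$. Let $H^1_c(M;\CL_\la)$ be the cohomology of the smooth forms of type $\la$ with compact support in $M$. We have natural maps
\[
\Om_\la/\na\CO_\la\xrightarrow{\ \iota_1\ }H^1(M;\CL_\la)\xleftarrow{\ \iota_2\ }H^1_c(M;\CL_\la).
\]

At $t_j$, we use the local coordinate
\[
w=\text{const}\cdot T^{1/c_j}=z\exp\Big(\frac{\al_jz+\beta_jz^2/2+\cdots}{c_j}\Big),\qquad z=u-t_j.
\]
Then $\om=c_j\,dw/w$, and so
\begin{align}\label{eq:diag}
\na w^m=(c_j+m)\,w^m\frac{dw}{w}\qquad(m\in\Z).
\end{align}
For a meromorphic form $\vph$, we put $a_{j,m}(\vph)=\Res_{t_j}(w^{-m}\vph)$, so that $\vph=\sum_ma_{j,m}(\vph)\,w^m\,dw/w$. If $\vph=(v_{-2}z^{-2}+v_{-1}z^{-1}+v_0+\cdots)dz$, then $a_{j,m}=0$ for $m<-1$, and expanding the exponential gives
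\begin{align}\label{eq:coef}
a_{j,-1}=v_{-2},\qquad a_{j,0}=v_{-1},\qquad
a_{j,1}=v_0-\frac{\al_j}{c_j}v_{-1}+\frac{\al_j^2-c_j\beta_j}{2c_j^2}v_{-2}.
\end{align}

\begin{Prop}\label{prop:key}
The maps $\iota_1$ and $\iota_2$ are injective. Every $\vph\in\Om_\la$ is cohomologous to a form $\vph_c$ with compact support. For $\xi\in\Om_{-\la}$, the intersection number $I_c([\vph],[\xi])=\int_M\vph_c\wedge\xi$ depends only on the classes $[\vph]\in H^1(M;\CL_\la)$ and $[\xi]\in H^1(M;\CL_\la^\vee)$, and
\begin{align}\label{eq:key}
\ip{\vph}{\xi}:=\frac{I_c([\vph],[\xi])}{\tpi}
=\sum_{j=1}^n\sum_{m\in\Z}\frac{a_{j,m}(\vph)\,a_{j,-m}(\xi)}{c_j+m},
\end{align}
where only finitely many terms are nonzero.
\end{Prop}
\begin{proof}
The numbers $c_j+m$ are bounded away from zero, so the series
\[
f_j=\sum_m\frac{a_{j,m}(\vph)}{c_j+m}\,w^m
\]
defines a meromorphic function near $t_j$. By \eqref{eq:diag} we have $\na f_j=\vph$. Cut off each $f_j$ outside a small disc and extend by the rule for type $\la$. This gives a smooth function $F$ of type $\la$ equal to $f_j$ near each $t_j$, and $\vph_c=\vph-\na F$ has compact support.

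If $\na G$ has compact support, then $G$ vanishes near the punctures by Lemma \ref{lem:basic}. Thus $\iota_2$ is injective. If $\vph=\na G$ with $G$ smooth, then $\bar\partial G=0$, and $G=f_j$ near $t_j$ by the same lemma. Thus $G\in\CO_\la$, and $\iota_1$ is injective.

By Stokes' theorem, $\int_M\vph_c\wedge\xi$ depends only on $[\xi]$ and on the class of $\vph_c$ in $H^1_c$. The latter is determined by $[\vph]$, since $\iota_2$ is injective. Finally, $\vph$, $\om$ and $\xi$ are holomorphic $1$-forms away from the punctures, so $\vph_c\wedge\xi=-d(F\xi)$. Integrating over the complement of small discs about the punctures, we get $\tpi\sum_j\Res_{t_j}(f_j\xi)$, which is \eqref{eq:key}.
\end{proof}

\subsection{Intersection numbers}
As in \cite{G}, there are two cases, $\la\notin\La$ and $\la=0$. (If $\la=k+l\tau\in\La$, multiplication by $e^{-\tpi lu}$ reduces us to $\la=0$, with $c_0+l$ in place of $c_0$.) For $\la\notin\La$, we put
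\[
\psi_j=\frs(u-t_j;\la)du\in\Om_\la,\qquad \psi_j^\vee=\frs(u-t_j;-\la)du\in\Om_{-\la}.
\]
For $\la=0$, we fix $i\in\{1,\dots,n\}$ and use the following elements of $\Om_0$ in both arguments:
\[
\vph_0=du,\qquad\vph_{ii}=\rho'(u-t_i)du,\qquad
\vph_{ij}=\big(\rho(u-t_j)-\rho(u-t_i)\big)du\quad(j\ne i).
\]

\begin{Th}[{\cite[Proposition 4.1, Theorems 4.3 and 4.5]{G}}]\label{th:main}
\leavevmode
\begin{enumerate}[{\rm(1)}]
\item If $\la\notin\La$, then $\ip{\psi_j}{\psi_k^\vee}=\delta_{jk}/c_j$.
\item If $\la=0$, then for $j,k\ne i$,
\begin{gather*}
\ip{\vph_0}{\vph_0}=\ip{\vph_0}{\vph_{ij}}=\ip{\vph_{ij}}{\vph_0}=0,\qquad
\ip{\vph_{ij}}{\vph_{ik}}=\frac1{c_i}+\frac{\delta_{jk}}{c_j},\\
\ip{\vph_{ii}}{\vph_0}=-\frac1{c_i-1},\qquad
\ip{\vph_{ii}}{\vph_{ij}}=-\frac{\al_i+c_i\rho(t_i-t_j)}{c_i(c_i-1)},\\
\ip{\vph_{ii}}{\vph_{ii}}=\frac1{c_i^2-1}\Big(\frac{\al_i^2}{c_i}-c_i\kappa-\sum_{l\ne i}c_l\rho'(t_i-t_l)\Big).
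\end{gather*}
Exchanging the two arguments in the second line replaces $c_i-1$ by $c_i+1$.
\item The maps $\iota_1,\iota_2$ are isomorphisms, and $I_c$ is a non-degenerate pairing of $H^1(M;\CL_\la)$ with $H^1(M;\CL_\la^\vee)$. A basis of $H^1(M;\CL_\la)$ is given by $\psi_1,\dots,\psi_n$ if $\la\notin\La$. If $\la=0$, a basis is given by $\vph_0$ and the $\vph_{ij}$ with $j\ne\nu$, for any fixed $\nu\in\{1,\dots,n\}-\{i\}$.
\end{enumerate}
\end{Th}
\begin{proof}
Parts (1) and (2) are special cases of \eqref{eq:key}; see \S\ref{subsec:comp-main}. We deduce (3) from them.

The intersection matrix of the $n$ listed forms is invertible. For $\la\notin\La$ this is clear. For $\la=0$, the row and the column of $\vph_0$ each have exactly one nonzero entry, in the position of $\vph_{ii}$. So the determinant is a nonzero multiple of
\[
\det\Big(\frac1{c_i}+\frac{\delta_{jk}}{c_j}\Big)_{j,k\ne i,\nu}
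=\frac{\sum_{j\ne\nu}c_j}{\prod_{j\ne\nu}c_j}
=\frac{-c_\nu}{\prod_{j\ne\nu}c_j}\ne0.
\]
Hence these forms and their counterparts in $\Om_{-\la}$ give $n$ independent classes in each of the two groups. By Lemma \ref{lem:basic} they are bases. The basis classes have both meromorphic and compactly supported representatives, so the injections $\iota_1,\iota_2$ are surjective. Thus $I_c$ is defined on the whole of the two groups, and is non-degenerate.
\end{proof}

The bases in (3), and the bijectivity of $\iota_1$, go back to \cite{MW}. We call a form \emph{logarithmic} if its poles are at most simple. For $\la\notin\La$ and $\vph\in\Om_\la$, the theorem and \eqref{eq:key} give
\begin{align}\label{eq:expand}
[\vph]=\sum_{k=1}^nc_k\ip{\vph}{\psi_k^\vee}[\psi_k],\qquad
\text{with }\ c_k\ip{\vph}{\psi_k^\vee}=\Res_{t_k}\vph\ \text{ if $\vph$ is logarithmic.}
\end{align}

\subsection{Contiguity relations}
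Let $\la\notin\La$ and $p\ne q$, and put
\[
g(u)=\frac{\vth(u-t_p)}{\vth(u-t_q)},\qquad\mu=\la-t_p+t_q.
\]
A tilde indicates that $(c_p,c_q,\la)$ is replaced by $(c_p+1,c_q-1,\mu)$. The function $g$ is of type $\la-\mu$, and $\na(gF)=g\tilde\na F$. Hence $\CS[\vph]=[g\vph]$ defines a map $\Om_\mu/\tilde\na\CO_\mu\to\Om_\la/\na\CO_\la$. Since $\tilde T\vph=Tg\vph$, the contiguity relations amount to a formula for $\CS$.

One such formula is immediate. The form $g\vph_c$ is a compactly supported representative of $[g\vph]$, so $\ip{g\vph}{\xi}=\ipt{\vph}{g\xi}$; this adjointness appears in \cite{GM} and \cite{G}. By \eqref{eq:expand},
\[
\CS[\vph]=\sum_{k=1}^nc_k\ipt{\vph}{g\psi_k^\vee}\,[\psi_k]\qquad(\vph\in\Om_\mu),
\]
with no condition on $\mu$.

To obtain the formula exactly as in \cite{G}, we assume $\mu\notin\La$ and use the auxiliary forms introduced there:
\begin{align*}
\zeta_q&=d\,\frs(u-t_p;\mu),& \zeta_k&=\tilde\psi_k&&(k\ne q),\\
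\eta_q&=\tilde\psi_q^\vee,& \eta_k&=\tilde\psi_k^\vee-\frac{b_k}{b_q}\tilde\psi_q^\vee&&(k\ne q),
\end{align*}
where $b_p=\rho(\mu)-\tilde\al_p/\tilde c_p$ and $b_k=\frs(t_p-t_k;-\mu)$ for $k\ne p$. In \cite{G}, $\zeta_k$ and $\eta_k$ are written $\vph_k^{(pq)(p+,q-)}$ and $\eta_k^{(pq)(p+,q-)\vee}$. We also put
\[
r_j=\Res_{t_q}(g\tilde\psi_j)=\frac{\vth(t_p-t_q)\vth(\la-t_p+t_j)}{\vth(t_j-t_q)\vth(\mu)}\qquad(j\ne q).
\]
Then $r_p=\vth(\la)/\vth(\mu)$, $g'(t_p)=\vth'(0)/\vth(t_p-t_q)$, and $b_q=r_pg'(t_p)\ne0$.

\begin{Th}[{\cite[Theorem 4.8]{G}}]\label{th:contiguity}
Let $\la,\mu\notin\La$. For $\vph\in\Om_\mu$, put $J_k=\ipt{\vph}{\eta_k}$. Then
\begin{align*}
\CS[\vph]=\sum_{k=1}^n\frac{J_k}{\ipt{\zeta_k}{\eta_k}}\CS[\zeta_k]
&=\sum_{j\ne p,q}c_jg(t_j)J_j[\psi_j]+\frac{c_pJ_q}{r_p}[\psi_p]\\
&\quad+\Big(\sum_{j\ne q}\tilde c_jr_jJ_j-\frac{c_pJ_q}{g'(t_p)}\big(\rho(t_p-t_q)-\rho(\la)\big)\Big)[\psi_q].
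\end{align*}
\end{Th}
The further hypothesis $t_p-t_q+\la\notin\La$ of \cite{G} is not needed.
\begin{proof}
By \eqref{eq:key} (see \S\ref{subsec:comp-dual}), we have
\begin{align}\label{eq:dual}
\ipt{\zeta_j}{\eta_k}=\frac{\delta_{jk}}{\tilde c_j}\quad(j\ne q),\qquad
\ipt{\zeta_q}{\eta_k}=-\frac{b_q}{c_p}\delta_{qk}.
\end{align}
So the $[\zeta_k]$ form a basis, and expanding $[\vph]$ in it gives the first equality. Each $g\zeta_k$ is logarithmic, so by \eqref{eq:expand} its class is given by its residues. As $\zeta_q=\big(\rho(u-t_p-\mu)-\rho(u-t_p)\big)\tilde\psi_p$, we find
\[
\CS[\zeta_j]=g(t_j)[\psi_j]+r_j[\psi_q]\quad(j\ne q),\qquad
\CS[\zeta_q]=-g'(t_p)[\psi_p]+r_p\big(\rho(t_p-t_q)-\rho(\la)\big)[\psi_q].
\]
Together with $g(t_p)=0$ and $b_q=r_pg'(t_p)$, this gives the second equality.
\end{proof}

\begin{Ex}
The proof gives $\CS[\tilde\psi_j]$ for $j\ne q$. The remaining row of the contiguity matrix (cf.\ \cite[Theorem 5.1]{Mano}, \cite[Example 4.11]{G}) also needs no theta identity. The only pole of $g\tilde\psi_q$ is at $t_q$, with principal part $K\big(z^{-2}+(\rho(t_q-t_p)-\rho(\mu))z^{-1}\big)dz$, where $K=\vth(t_q-t_p)/\vth'(0)$. So \eqref{eq:coef}--\eqref{eq:expand} give
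\[
\frac{\CS[\tilde\psi_q]}{K}=\Big(\rho(t_q-t_p)-\rho(\mu)+\frac{c_q\rho(\la)-\al_q}{c_q-1}\Big)[\psi_q]
+\sum_{k\ne q}\frac{c_k\,\frs(t_q-t_k;-\la)}{c_q-1}[\psi_k].
\]
\end{Ex}

\section{Evaluation of the intersection numbers}\label{sec:comp}

This section uses only \eqref{eq:coef} and \eqref{eq:key}. If $\vph$ and $\xi$ are both logarithmic, only the terms with $m=0$ survive in \eqref{eq:key}:
\begin{align}\label{eq:rule1}
\ip{\vph}{\xi}=\sum_{j=1}^n\frac{\Res_{t_j}\vph\cdot\Res_{t_j}\xi}{c_j}.
\end{align}
If $\xi$ is logarithmic and the only pole of $\vph$ is at $t_i$, with principal part $-dz/z^2$, only the term $(j,m)=(i,-1)$ survives:
\begin{align}\label{eq:rule2}
\ip{\vph}{\xi}=-\frac{a_{i,1}(\xi)}{c_i-1}.
\end{align}
If the double pole is in the second argument instead, the surviving term has $m=1$, and the denominator is $c_i+1$.

\subsection{Theorem \ref{th:main} (1) and (2)}\label{subsec:comp-main}
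The forms $\psi_j$ and $\psi_j^\vee$ have a single simple pole, at $t_j$, with residue $1$. The form $\vph_{ij}$ has simple poles at $t_j$ and $t_i$ with residues $1$ and $-1$, and $\vph_0$ has no pole. Thus \eqref{eq:rule1} gives (1) and the first line of (2). At $t_i$, we have
\[
\vph_{ij}=\Big(-\frac1z+\rho(t_i-t_j)+\cdots\Big)dz,\qquad
\vph_{ii}=\Big(-\frac1{z^2}+\frac\kappa3+\cdots\Big)dz,
\]
so \eqref{eq:coef} reads
\[
a_{i,1}(\vph_0)=1,\qquad a_{i,1}(\vph_{ij})=\rho(t_i-t_j)+\frac{\al_i}{c_i},\qquad
a_{i,1}(\vph_{ii})=\frac\kappa3-\frac{\al_i^2-c_i\beta_i}{2c_i^2}.
\]
Now \eqref{eq:rule2} and the sentence after it give the second line of (2), in both orders. In the last entry the terms $m=-1$ and $m=1$ at $t_i$ both occur:
\[
\ip{\vph_{ii}}{\vph_{ii}}=-a_{i,1}(\vph_{ii})\Big(\frac1{c_i-1}+\frac1{c_i+1}\Big)
=\frac1{c_i^2-1}\Big(\frac{\al_i^2}{c_i}-\beta_i-\frac{2c_i\kappa}{3}\Big).
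\]
By the definition of $\beta_i$, this is the stated value.

\subsection{Formula \eqref{eq:dual}}\label{subsec:comp-dual}
The forms $\eta_k$ are logarithmic, and $\Res_{t_j}\eta_k=\delta_{jk}$ for $j\ne q$. By \eqref{eq:coef} we have $b_k=\tilde a_{p,1}(\tilde\psi_k^\vee)$ for every $k$, and hence $\tilde a_{p,1}(\eta_k)=b_q\delta_{qk}$. Since $\tilde c_p-1=c_p$, the two formulas in \eqref{eq:dual} are \eqref{eq:rule1} and \eqref{eq:rule2}.

\begin{thebibliography}{99}

\bibitem{AK} K. Aomoto and M. Kita, \emph{Theory of Hypergeometric Functions}, Springer, Tokyo, 2011.

\bibitem{Birman} J. S. Birman, \emph{Braids, Links, and Mapping Class Groups}, Ann. of Math. Studies 82, Princeton University Press, 1974.

\bibitem{CFGMM} V. Chestnov, H. Frellesvig, F. Gasparotto, M. K. Mandal and P. Mastrolia, Intersection numbers from higher-order partial differential equations, arXiv:2209.01997.

\bibitem{CM} K. Cho and K. Matsumoto, Intersection theory for twisted cohomologies and twisted Riemann's period relations I, \emph{Nagoya Math. J.} \textbf{139} (1995), 67--86.

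\bibitem{FSY} J. Fres\'an, C. Sabbah and J.-D. Yu, Quadratic relations between periods of connections, arXiv:2005.11525.

\bibitem{GP} S. Ghazouani and L. Pirio, Moduli spaces of flat tori and elliptic hypergeometric functions, \emph{M\'em. Soc. Math. Fr.} \textbf{164} (2020).

\bibitem{G} Y. Goto, Intersection numbers of twisted homology and cohomology groups associated to the Riemann-Wirtinger integral, \emph{Internat. J. Math.} \textbf{34} (2023); arXiv:2206.03177. Statement numbers refer to the arXiv version.

\bibitem{GM} Y. Goto and K. Matsumoto, Pfaffian equations and contiguity relations of the hypergeometric function of type $(k+1,k+n+2)$ and their applications, \emph{Funkcial. Ekvac.} \textbf{61} (2018), 315--347.

\bibitem{GS} Y. Goto and G. Shibukawa, Notes on twisted homology and cohomology groups for the Wirtinger integral, arXiv:2511.17016.

\bibitem{KY} M. Kita and M. Yoshida, Intersection theory for twisted cycles, \emph{Math. Nachr.} \textbf{166} (1994), 287--304.

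\bibitem{Mano} T. Mano, The Riemann-Wirtinger integral and monodromy-preserving deformation on elliptic curves, \emph{Int. Math. Res. Not.} (2008), rnn110.

\bibitem{MW} T. Mano and H. Watanabe, Twisted cohomology and homology groups associated to the Riemann-Wirtinger integral, \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012), 3867--3881.

\bibitem{MH} S.-J. Matsubara-Heo, Localization formulas of cohomology intersection numbers, arXiv:2104.12584.

\bibitem{M-log} K. Matsumoto, Intersection numbers for logarithmic $k$-forms, \emph{Osaka J. Math.} \textbf{35} (1998), 873--893.

\bibitem{M-FD} K. Matsumoto, Monodromy and Pfaffian of Lauricella's $F_D$ in terms of the intersection forms of twisted (co)homology groups, \emph{Kyushu J. Math.} \textbf{67} (2013), 367--387.

\end{thebibliography}

\end{document}
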